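\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic symmetry without linear damping]{Asymptotic symmetry for fractional parabolic equations without linear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang, Niu and Hu proved that a bounded positive solution of $u_t+(-\Delta)^su=f(t,u)$ in $\R^N$ becomes radially symmetric about a fixed point if $f_u(t,0)<-\sigma<0$ and $u$ decays at infinity uniformly in time. We weaken both hypotheses. If $f$ is merely nonincreasing near $u=0$, every limit profile of a uniformly decaying solution is still radial. The profiles always have a common center when $s<1/2$. When $s\ge1/2$ they do so under an integral condition on the initial datum, and for $N\ge2$ we show by examples that this condition is optimal. In the results on a common center, uniform decay is replaced by the assumption that the solution does not spread. For solutions bounded in a subcritical Lebesgue space, no sign condition on $f$ is needed.
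\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reaction-diffusion equations with the fractional Laplacian describe populations and flames in which dispersal occurs by long jumps. A basic question is whether a localized positive solution forgets the asymmetry of its initial datum.

For steady states this is well understood. Gidas, Ni and Nirenberg \cite{GNN} proved the radial symmetry of decaying positive solutions of $-\Delta u=f(u)$ when $f'(0)<0$. Li and Ni \cite{LN} showed that it suffices for $f$ to be nonincreasing near $0$, and the fractional counterpart is in \cite{CL}. For local parabolic equations, asymptotic symmetry was obtained by Hess and Pol\'a\v cik \cite{HP} in bounded domains and by Pol\'a\v cik \cite{P1} in $\R^N$; see \cite{P2} for entire solutions. Jarohs and Weth \cite{JW} treated fractional equations in bounded domains.

Chen, Wang, Niu and Hu \cite{CWNH} considered, for $0<s<1$,
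\begin{equation}\label{eq}
\frac{\partial u}{\partial t}+(-\Delta)^su=f(t,u),\qquad (x,t)\in\R^N\times(0,\infty).
\end{equation}
Besides $f(t,0)=0$ and some regularity, their whole-space theorem has two hypotheses. The first is linear damping, which is used in the form
\begin{equation}\label{damp}
f_u(t,u)\le-\sigma<0\quad\text{for small }u\text{ and all }t.
\end{equation}
The second is uniform decay,
\begin{equation}\label{decay}
u(x,t)\to0\quad\text{as }|x|\to\infty,\text{ uniformly for large }t.
\end{equation}
Let $\omega(u)$ be the set of locally uniform limits of $u(\cdot,t_k)$ with $t_k\to\infty$. Under \eqref{decay} these limits are uniform. The conclusion of \cite[Theorem 2]{CWNH} for bounded positive solutions is the alternative
\begin{itemize}
\item[$(A)$] either $\|u(\cdot,t)\|_\infty\to0$, or there is a point $\xi$ such that every $\varphi\in\omega(u)$ is radially symmetric and strictly decreasing about $\xi$.
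\end{itemize}
Later work includes Hopf lemmas \cite{WC}, fractional $p$-equations with symmetric data \cite{W}, and mixed operators in a ball \cite{CS}. As far as we know, it has remained open whether \eqref{damp} can be replaced by the condition of Li and Ni, which admits ignition nonlinearities and degenerate bistable ones such as $u^3-u^2$. We show that the answer depends on $s$.

Throughout, $f$ is measurable in $t$, Lipschitz in $u$ on bounded subsets of $[0,\infty)$ uniformly in $t$, and $f(t,0)=0$. We write $u(t)=u(\cdot,t)$, and $P_t=e^{-t(-\Delta)^s}$ with kernel $p_t$. A \emph{solution} is a bounded continuous $u\ge0$ with $u_0=u(0)\in C_0(\R^N)$ and
\[
u(t)=P_{t-\tau}u(\tau)+\int_\tau^tP_{t-\rho}f(\rho,u(\rho))\,d\rho,\qquad t>\tau\ge0.
\]
After a shift of time this includes the solutions of \cite{CWNH}. In our results, ``strictly decreasing'' means $\partial_r\varphi<0$ for $r>0$.

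\subsection{Main results on asymptotic symmetry}

We replace \eqref{damp} and \eqref{decay} by the following conditions.
\begin{itemize}
\item[$(F)$] There are $\delta>0$ and $\sigma\ge0$ such that $u\mapsto f(t,u)+\sigma u$ is nonincreasing on $[0,\delta]$ for all $t$.
\item[$(S)$] There are $\delta'\in(0,\delta)$ and $\ell>0$ such that, for large $t$, the set $\{u(t)>\delta'\}$ contains no segment of length $\ell$.
\end{itemize}
The value $\sigma=0$ is allowed. Condition $(S)$ says that $u$ does not spread. It follows from \eqref{decay}, and also from a bound on $u(t)$ in any $L^q$ with $q<\infty$. By itself it does not exclude many bumps, or bumps escaping to infinity.

\begin{mthm}\label{T1}
Let $u$ be a solution of \eqref{eq}. Assume $(F)$, $(S)$ and
\begin{equation}\label{D}
\int_1^\infty e^{-\sigma t}\,t^{-\frac1{2s}}\|P_tu_0\|_\infty\,dt<\infty.
\end{equation}
Then the sets $\{u(t)>\delta\}$ lie in a fixed ball, and $(A)$ holds.
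\end{mthm}

Condition \eqref{D} is automatic if $\sigma>0$, so Theorem \ref{T1} contains \cite[Theorem 2]{CWNH}. It is also automatic if $s<1/2$. For $s\ge1/2$ it holds if $u_0\in L^q$ with $1\le q<\infty$ and $(2s-1)q<N$. By \eqref{radial} below, it also holds if $u_0(x)\le m(|x|)$ for large $|x|$, where $m$ is nonincreasing and
\begin{equation}\label{mint}
\int_1^\infty m(r)\,r^{2s-2}\,dr<\infty .
\end{equation}

In the next theorem $f_u(t,0)$ is an arbitrary bounded function of $t$.

\begin{mthm}\label{T2}
Let $N>2s$. Suppose that $f$ is $C^1$ in $u$ on a fixed interval $[0,\delta_0]$, and that $|f_u(t,u)-f_u(t,0)|\le Cu^\beta$ there, for some $\beta>0$ and all $t$. Let $u$ be a solution with $\sup_t\|u(t)\|_{L^q}<\infty$, where
\[
1\le q<\frac{N\beta}{2s},\qquad (2s-1)q<N.
\]
Then \eqref{decay} and $(A)$ hold.
\end{mthm}

For example, if $N>2s$ and $f_{uu}$ is bounded near $u=0$, then $(A)$ holds for every solution of bounded mass.

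Without \eqref{D}, each limit profile is still radial.

\begin{mthm}\label{T3}
Assume $(F)$. Let $u$ be a solution with $u\le\delta'<\delta$ outside a fixed ball for large $t$, as is the case under \eqref{decay}. Then either $\|u(t)\|_\infty\to0$, or every $\varphi\in\omega(u)$ is radially symmetric and strictly decreasing about some point $\xi_\varphi$.
\end{mthm}

The point $\xi_\varphi$ can really depend on $\varphi$.

\begin{mthm}\label{T4}
Let $N\ge2$ and $1/2\le s<1$. Let $m$ be continuous and nonincreasing on $[1,\infty)$, with $m(r)\to0$ and $m(r)\ge1/r$ for large $r$. Suppose that the integral in \eqref{mint} diverges. Then there are a smooth $g$ vanishing on $[0,1]$, a bounded $b\in C^1(0,\infty)$, and a positive classical solution of \eqref{eq} with $f=b(t)g(u)$, such that:
\begin{enumerate}
\item[(i)] \eqref{decay} holds, and $u_0(x)\le m(|x|)$ for large $|x|$;
\item[(ii)] $\omega(u)$ contains two functions that are radially symmetric and strictly decreasing about different points.
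\end{enumerate}
\end{mthm}

Thus, for $N\ge2$, \emph{the theorem of \cite{CWNH} extends to all $f$ that are nonincreasing near $0$ if and only if $s<1/2$}, and for $s\ge1/2$ the test \eqref{mint} is optimal. We do not decide whether \eqref{D} can be dropped when $N=1$ and $s\ge1/2$, or when $f$ is independent of $t$.

\subsection{Ideas and key ingredients}

Take any direction as the $x_1$ direction, and put
\[
T_\la=\{x_1=\la\},\qquad\Sigma_\la=\{x_1>\la\},\qquad x^\la=(2\la-x_1,x').
\]
For $x\in\Sigma_\la$ let
\[
w_\la(x,t)=u(x^\la,t)-u(x,t),\qquad\psi_\la(x)=\varphi(x^\la)-\varphi(x).
\]
The parts $w_\la^\pm=\max(\pm w_\la,0)$ are extended by zero outside $\Sigma_\la$. Given a small $\eta>0$, call $\la$ \emph{admissible} at time $t$ if
\[
w_\la(x,t)\ge0\quad\text{whenever }u(x,t)>\delta\text{ and }x_1\ge\la+\eta .
\]

We keep the outline of \cite{P1,CWNH}: start the plane, find one symmetric limit, and pass to all limits. The last step in those papers compares two exponential rates, which requires $\sigma>0$. We let the plane retreat instead. While $\la$ is admissible, $w_\la^-$ decays like an odd solution of the fractional heat equation. A remaining error of size $\ve$ is compensated by moving the plane back by $O(\ve)$. Adding up these displacements gives our main tool.

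\begin{mthm}[Retreating plane principle]\label{T5}
Assume $(F)$ and $(S)$. There are $\eta,\ve_0,C_0>0$ with the following property. For $\tau\ge0$ and $\Lambda\in\R$ put
\begin{equation}\label{eps}
\ve_n=e^{-\sigma n}n^{-\frac1{2s}}\sup_{\la\ge\Lambda}\|P_nw_\la^-(\tau)\|_\infty,\qquad \cE(\Lambda,\tau)=\sum_{n\ge1}\ve_n ,
\end{equation}
and $\Lambda^*=\Lambda+C_0\cE(\Lambda,\tau)$. If $\sup_{n\ge1}\ve_n\le\ve_0$, then
\begin{enumerate}
\item[(i)] every $\la\ge\Lambda^*$ is admissible at all times $t>\tau+2$;
\item[(ii)] $u(x,t)\le\delta$ for $x_1\ge\Lambda^*+\ell$ and $t\ge\tau+1$.
\end{enumerate}
\end{mthm}

The threshold $s=1/2$ comes from the series $\sum n^{-1/(2s)}$.

The linear estimates use two known devices. One is Bochner's relation between odd functions in $\R^N$ and functions in $\R^{N+2}$, which was applied to nonlocal antisymmetric problems in \cite{DKTV}. The other is the 3P inequality and the perturbation series of \cite{BJ,BHJ}. What we need of both is proved in the Appendix.

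Section \ref{s2} proves Theorem \ref{T5}, Section \ref{s3} proves Theorems \ref{T1}--\ref{T3}, and Section \ref{s4} proves Theorem \ref{T4}.

\section{Proofs of the key principles}\label{s2}

Let $u\le M$, with $M\ge\delta$, and let $L$ be a Lipschitz constant of $f(t,\cdot)$ on $[0,M]$. For some $\alpha>0$,
\begin{equation}\label{reg}
\sup_{t\ge1}\|u(t)\|_{C^{1,\alpha}(\R^N)}\le C(N,s,L,M).
\end{equation}
Indeed, let $\alpha<\min(1,2s)$. By Duhamel's formula, a bounded solution of $v_t+(-\Delta)^sv=cv$ with $|c|\le L$ satisfies $\|v(t+\theta)\|_{C^\alpha}\le C_\theta\|v(t)\|_\infty$. This applies to $u$ and to its differences $u(\cdot+h,t)-u$. Finitely many steps of the usual iteration on difference quotients \cite[Section 5.3]{CC} give \eqref{reg}. Duhamel's formula and interpolation then show that $u$ and $\nabla u$ are also uniformly continuous in $t\ge1$.

Since $u(t)\le e^{Lt}P_tu_0$, the solution decays uniformly on bounded time intervals. So we may enlarge $\ell$ to have $(S)$ for all $t\ge1$. We treat two cases together.

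\emph{Case I.} Conditions $(F)$ and $(S)$ hold. Put $a(t)=-\sigma$ and $V=0$. In this case we also allow bounded nonnegative solutions defined for all $t\in\R$, with $(S)$ for all $t$ and with no decay at infinity. For these, lower bounds on the time variables are to be ignored.

\emph{Case II.} The hypotheses of Theorem \ref{T2} hold. Put $a(t)=f_u(t,0)$, and choose $C_1$ with $|f_u(t,v)-a(t)|\le C_1v^\beta$ for a.e.\ $v\in[0,M]$. For a small $\delta>0$ put $V=C_1u^\beta\mathbf 1_{\{u\le\delta\}}$. By \eqref{reg} and the $L^q$ bound, $(S)$ holds with $\delta'=\delta/2$. Fix $r$ with $\max(1,q/\beta)<r<N/(2s)$. Then $u^\beta$ is bounded in $L^r\cap L^\infty$, and the norm of $V(t)$ in this space tends to $0$ with $\delta$, uniformly in $t$. We shall use
\begin{equation}\label{kato}
\|P_\theta v\|_\infty\le C(1+\theta)^{-\frac N{2sr}}\|v\|_{L^r\cap L^\infty},
\end{equation}
where the right side is integrable in $\theta$.

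In both cases put $A(\tau,t)=\exp\int_\tau^ta$. Let $Q_t$ be the semigroup on $\Sigma_\la$ with the positive kernel $k_t(x,y)=p_t(x-y)-p_t(x-y^\la)$. By antisymmetry,
\begin{equation}\label{duh}
w_\la(t)=Q_{t-\tau}w_\la(\tau)+\int_\tau^tQ_{t-\rho}(c_\la w_\la)(\rho)\,d\rho ,
\end{equation}
where $c_\la$ is the difference quotient of $f(t,\cdot)$ between $u(x,t)$ and $u(x^\la,t)$. We have $|c_\la|\le L$, and
\begin{equation}\label{coef}
c_\la\le a+V\quad\text{where }w_\la<0\text{ and }u\le\delta .
\end{equation}

Multiplication by $e^{Kt}$ adds $K$ to the coefficient, so we can make it nonnegative. Picard iteration then gives
\begin{equation}\label{crude}
e^{-L\theta}Q_\theta w_\la^+(\tau)-e^{L\theta}Q_\theta w_\la^-(\tau)\le w_\la(\tau+\theta)\le e^{L\theta}Q_\theta w_\la^+(\tau).
\end{equation}
It also gives the following \emph{comparison principle}. Let $\tilde c$ and $F\ge0$ be bounded, with $-c_\la w_\la\le\tilde cw_\la^-+F$ on $\{w_\la<0\}$. Then $w_\la^-\le Z$, where
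\[
Z(t)=Q_{t-\tau}w_\la^-(\tau)+\int_\tau^tQ_{t-\rho}(\tilde cZ+F)(\rho)\,d\rho .
\]
The reason is that $-(c_\la+K)w_\la\le(\tilde c+K)w_\la^-+F$ holds everywhere for large $K$.

\begin{lemma}\label{growth}
For $\theta\ge0$, the quantity $A(\tau,\tau+\theta)\|P_\theta u(\tau)\|_\infty$ is at most $M$ in Case I, and at most $C(1+\theta)^{-N/(2sq)}$ in Case II. Here $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Only Case II with $\theta\ge1$ needs proof. Let $t=\tau+\theta$, and let $X$ be the stable process with semigroup $P$, started at $0$. Since $f(t,u)\ge(a-C_1u^\beta)u$, the Feynman--Kac formula gives
\[
u(x,t)\ge A(\tau,t)\,\mathbb E\big[u(x+X_\theta,\tau)e^{-I}\big],\qquad I=C_1\int_\tau^tu^\beta(x+X_{t-\rho},\rho)\,d\rho .
\]
By \eqref{3P} and \eqref{kato},
\[
\mathbb E\big[u(x+X_\theta,\tau)I\big]=C_1\int_\tau^tP_{t-\rho}\big(u^\beta(\rho)P_{\rho-\tau}u(\tau)\big)(x)\,d\rho\le CP_\theta u(\tau)(x).
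\]
Apply Jensen's inequality to the probability measure with density proportional to $u(x+X_\theta,\tau)$. It yields $u(t)\ge e^{-C}A(\tau,t)P_\theta u(\tau)$. Since $p_\theta\le Cp_{2\theta}$ by \eqref{BG},
\[
A(\tau,t)P_\theta u(\tau)\le CP_\theta u(t)\le C\theta^{-\frac N{2sq}}\|u(t)\|_{L^q}.\qedhere
\]
\end{proof}

\begin{theorem}[Narrow region principle]\label{narrow}
Let $\eta$ be small, depending on $N,s,L$. In Case II let $\delta$ be small as well. If $\la$ is admissible at all times in $(\tau,t)$, then
\begin{equation}\label{nr}
w_\la^-(t)\le2A(\tau,t)Q_{t-\tau}w_\la^-(\tau)\le C(x_1-\la)(t-\tau)^{-\frac1{2s}}\quad\text{in }\Sigma_\la.
\end{equation}
If $u\le\delta$ in $\R^N\times(\tau,t)$, then $u(t)\le2A(\tau,t)P_{t-\tau}u(\tau)$.
\end{theorem}

\begin{proof}
By \eqref{coef} and admissibility, $c_\la\le a+W$ on $\{w_\la<0\}$, where $W=V+2L\mathbf 1_{\{x_1<\la+\eta\}}$. By comparison, $w_\la^-(t)\le A(\tau,t)\sum_{j\ge0}Z_j(t)$, with
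\[
Z_0(t)=Q_{t-\tau}w_\la^-(\tau),\qquad Z_{j+1}(t)=\int_\tau^tQ_{t-\rho}(WZ_j)(\rho)\,d\rho .
\]
By \eqref{3Q} and \eqref{bracket},
\[
Z_1\le CZ_0\int_0^\infty\Big(\sup_\rho\|P_\theta V(\rho)\|_\infty+L\min(1,\eta^2\theta^{-1/s})\Big)d\theta .
\]
The second term contributes $CL\eta^{2s}$. The first is zero in Case I, and is small by \eqref{kato} in Case II. So we can arrange that $Z_1\le Z_0/2$. Then $Z_j\le2^{-j}Z_0$, which proves the first inequality in \eqref{nr}. The second follows from \eqref{Q}, $w_\la^-\le u$ and Lemma \ref{growth}.

The last assertion follows in the same way from $f(t,u)\le(a+V)u$ and \eqref{3P}.
\end{proof}

We fix $\eta$ from now on.

\begin{lemma}[Strong maximum principle for limits]\label{smp}
Let $u_n$ be solutions, possibly for different nonlinearities, with the same $L,M,\delta',\ell$. Let $t_n\ge2$, and suppose that $u_n(t_n)\to\varphi$ and $u_n(t_n-1)\to\tilde\varphi$ in $C^1_{loc}$. Assume that $\varphi\ge\delta$ somewhere, and that $\psi_\la\ge0$ and $\tilde\psi_\la\ge0$ for all $\la\ge\Lambda$.

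If $\psi_\mu$ vanishes at a point of $\Sigma_\mu$ for some $\mu\ge\Lambda$, then $\mu=\Lambda$, $\psi_\Lambda\equiv0$, and $\partial_1\varphi<0$ in $\Sigma_\Lambda$.
\end{lemma}

\begin{proof}
Take $\Lambda=0$. Passing to the limit in \eqref{crude}, we get
\begin{equation}\label{two}
e^{-L}Q_1\tilde\psi_\la\le\psi_\la\le e^LQ_1\tilde\psi_\la,\qquad\la\ge0.
\end{equation}
So for each $\la\ge0$, either $\psi_\la>0$ in $\Sigma_\la$ or $\psi_\la\equiv\tilde\psi_\la\equiv0$. In particular $\varphi$ is symmetric about $T_\mu$. The hypotheses also give $\partial_1\varphi\le0$ in $\Sigma_0$, and $(S)$ gives $\partial_1\varphi\not\equiv0$.

Suppose that $\mu>0$. Then $\varphi$ does not depend on $x_1$ for $0<x_1<2\mu$. Hence, for every $\la\in(0,2\mu)$, the function $\psi_\la$ has a zero and therefore vanishes identically. This forces $\partial_1\varphi\equiv0$, a contradiction.

Thus $\mu=0$, and $\varphi,\tilde\varphi$ are even in $x_1$. As $\la\downarrow0$,
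\[
\la^{-1}\psi_\la(\la+z,x')=\la^{-1}\big(\varphi(z-\la,x')-\varphi(z+\la,x')\big)\to-2\partial_1\varphi(z,x')
\]
boundedly, and likewise for $\tilde\varphi$. So \eqref{two} holds in $\Sigma_0$ for the nonnegative pair $-\partial_1\varphi$, $-\partial_1\tilde\varphi$. Since $\partial_1\varphi\not\equiv0$, it is negative in $\Sigma_0$.
\end{proof}

\begin{lemma}[One step of retreat]\label{step}
There are $\ve_*,C_*>0$, depending only on $N,s,L,M,\delta,\delta',\ell$, with the following property. Let $\tau\ge1$ and $0\le\ve\le\ve_*$, and suppose that
\[
w_\la(x,\tau)\ge-\ve(x_1-\la)\quad\text{for all }\la\ge\Lambda,\ x\in\Sigma_\la .
\]
Then $u\le\delta$ for $x_1\ge\Lambda+\ell$ and $t\in[\tau,\tau+2]$. Moreover, every $\la\ge\Lambda+C_*\ve$ is admissible for $t\in[\tau+1,\tau+2]$.
\end{lemma}

\begin{proof}
Take $\Lambda=0$. By \eqref{crude} and \eqref{Q},
\begin{equation}\label{err}
w_\la(x,t)\ge-e^{2L}\ve(x_1-\la),\qquad\la\ge0,\ t\in[\tau,\tau+2].
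\end{equation}
Letting $x_1\downarrow\la$, we find $\partial_1u\le e^{2L}\ve/2$ in $\Sigma_0$. Require $e^{2L}\ve_*\ell\le\delta-\delta'$. A point with $u>\delta$ and $x_1\ge\ell$ would then be the end of a segment of length $\ell$ on which $u>\delta'$. So $(S)$ gives the first assertion.

Suppose that no $\ve_*,C_*$ work for the second. After translations in $x'$, we obtain solutions $u_n$ satisfying the hypothesis with $\ve=\epsilon_n\in(0,1/n]$ and $\tau=\tau_n$, times $t_n\in[\tau_n+1,\tau_n+2]$, numbers $\la_n\ge n\epsilon_n$ and points $x^n=(x^n_1,0)$ such that
\[
u_n(x^n,t_n)>\delta,\qquad\la_n+\eta\le x_1^n\le\ell,\qquad w^n_{\la_n}(x^n,t_n)<0 .
\]
Pass to a subsequence along which $\la_n\to\mu$ and $x^n\to x^*$, and along which $u_n(t_n)$ and $u_n(t_n-1)$ converge in $C^1_{loc}$. By \eqref{err}, Lemma \ref{smp} applies, with $\psi_\mu(x^*)=0$. So $\mu=0$, and $\partial_1\varphi>0$ at the reflection of $x^*$ in $T_0$. Hence, for some $c>0$ and all large $n$,
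\begin{align*}
w^n_{\la_n}(x^n,t_n)&=w^n_0(x^n,t_n)+2\int_0^{\la_n}\partial_1u_n\big((x^n)^\la,t_n\big)\,d\la\\
&\ge-e^{2L}\ell\epsilon_n+c\la_n>0 .
\end{align*}
This is a contradiction.
\end{proof}

\begin{theorem}[Retreating plane principle]\label{retreat}
Theorem \ref{T5} holds in Cases I and II, with $e^{-\sigma n}$ in \eqref{eps} replaced by $A(\tau,\tau+n)$. The constants $\ve_0,C_0$ depend only on $N,s,L,M,\delta,\delta',\ell$.
\end{theorem}

\begin{proof}
Let $C_2$ be $2e^{4L}$ times the constant in \eqref{Q}. Put
\[
\ve_0=\ve_*/C_2,\qquad C_0=C_*C_2,\qquad\Lambda_n=\Lambda+C_0\sum_{1\le j<n}\ve_j.
\]
We show by induction that every $\la\ge\Lambda_n$ is admissible for $\tau+2<t\le\tau+n+1$. For $n=1$ there is nothing to prove.

Assume the claim for $n$. Use \eqref{crude} up to time $\tau+2$, and Theorem \ref{narrow} afterwards. For $\la\ge\Lambda_n$ this gives
\[
w_\la^-(\tau+n)\le2e^{4L}A(\tau,\tau+n)Q_nw_\la^-(\tau)\le C_2\ve_n(x_1-\la).
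\]
By Lemma \ref{step}, every $\la\ge\Lambda_{n+1}$ is admissible on $[\tau+n+1,\tau+n+2]$, which completes the induction. The same lemma gives $u\le\delta$ for $x_1\ge\Lambda_n+\ell$ on $[\tau+n,\tau+n+2]$. Both assertions follow, because $\Lambda_n\le\Lambda^*$.
\end{proof}

\section{Asymptotic symmetry in \texorpdfstring{$\R^N$}{RN}}\label{s3}

The proofs of Theorems \ref{T1} and \ref{T2} take three steps. Theorem \ref{T3} is deduced at the end.

\subsection{Step 1: the solution stays in a fixed ball}

Let $u$ be as in Theorem \ref{T1} or \ref{T2}. For $\tau=0$ and $\Lambda>0$ we have, in every direction,
\[
\ve_n\le A(0,n)\,n^{-\frac1{2s}}\big\|P_n(u_0\mathbf 1_{\{|x|>\Lambda\}})\big\|_\infty .
\]
The right side tends to $0$ as $\Lambda\to\infty$. By \eqref{D} or Lemma \ref{growth}, it has a summable majorant independent of $\Lambda$. So Theorem \ref{retreat} applies with one large $\Lambda$ in all directions. Together with the decay on $[0,1]$, it gives $R$ such that
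\begin{equation}\label{ball}
u(x,t)\le\delta\quad\text{for }|x|\ge R\text{ and all }t.
\end{equation}
In Case II the level $\delta$ is arbitrarily small, so \eqref{decay} holds.

Next we show that, unless $\|u(t)\|_\infty\to0$, we may assume
\begin{equation}\label{alive}
\|u(t)\|_\infty>\delta\quad\text{for all }t.
\end{equation}
Under $(F)$, suppose that $u(\tau)\le\delta$. The constant $\delta$ is a supersolution, so $u\le\delta$ and $f(t,u)\le0$ from then on. Hence $u(t)\le P_{t-\tau}u(\tau)\to0$ uniformly.

In Case II, suppose that $\inf_t\|u(t)\|_\infty=0$. By Lemma \ref{growth} and $A(\tau,t)\le e^{L(t-\tau)}$, there is $\tau$ with $2A(\tau,t)\|P_{t-\tau}u(\tau)\|_\infty<\delta$ for all $t\ge\tau$. By the last part of Theorem \ref{narrow} and continuity, $u<\delta$ after time $\tau$, and then $u\to0$ uniformly. If the infimum is positive, we choose $\delta$ below it.

\subsection{Step 2: one limit is symmetric}

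Steps 2 and 3 cover two situations at once.
\begin{itemize}
\item \emph{Forward:} $u$ is as in Theorem \ref{T1} or \ref{T2} and satisfies \eqref{alive}. We put $\Omega=\omega(u)$.
\item \emph{Entire:} $u$ is defined for all $t\in\R$, condition $(F)$ holds with $\sigma=0$, and for all $t$ we have $u(t)\le\delta'$ outside $B_R$ and $\sup u(t)\ge\delta$. We let $\Omega$ be the set of locally uniform limits as $t\to-\infty$.
\end{itemize}
``Eventually'' refers to $t\to+\infty$ in the first situation and to $t\to-\infty$ in the second. In both, \eqref{ball} holds and $\max_{\overline B_R}u(t)\ge\delta$. Letting $t\to\infty$, respectively $\tau\to-\infty$, in \eqref{nr}, we see that
\begin{equation}\label{star}
\la\text{ eventually admissible}\ \Longrightarrow\ \psi_\la\ge0\text{ for all }\varphi\in\Omega .
\end{equation}

Every $\la\ge R$ is always admissible. Therefore
\[
\la_0=\inf\{\Lambda:\ \psi_\la\ge0\text{ for all }\la\ge\Lambda,\ \varphi\in\Omega\}\le R .
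\]
Each $\varphi\in\Omega$ is nonincreasing in $x_1$ for $x_1>\la_0$, so $(S)$ gives $\la_0\ge-R-\ell$. By continuity, $\psi_{\la_0}\ge0$.

By \eqref{star}, there are $\la_k\uparrow\la_0$ that are not eventually admissible. So there are $t_k\to\pm\infty$ and $x^k\in B_R$ with $x_1^k\ge\la_k+\eta$ and $w_{\la_k}(x^k,t_k)<0$. Along a subsequence, $x^k$ converges, and $u(t_k)$ and $u(t_k-1)$ converge to elements of $\Omega$. By Lemma \ref{smp},
\[
\hat\varphi=\lim_ku(t_k)\quad\text{is symmetric about }T_{\la_0}.
\]

\subsection{Step 3: all limits are symmetric about the same plane}

\begin{lemma}\label{restart}
In either situation, let $u(t_k)\to\hat\varphi\in\Omega$, with $t_k\to+\infty$ or $t_k\to-\infty$ accordingly. If $\hat\psi_\la\ge0$ for all $\la\ge\Lambda$, then $\cE(\Lambda,t_k)\to0$.
\end{lemma}

\begin{proof}
By dominated convergence it is enough to prove that
\begin{equation}\label{unif}
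\sup_{\la\ge\Lambda}\|w_\la^-(t_k)\|_\infty\to0
\end{equation}
and that the $\ve_n$ have a summable majorant independent of $k$.

In Case II the convergence to $\hat\varphi$ is uniform, which gives \eqref{unif}. Lemma \ref{growth} gives $\ve_n\le Cn^{-(1+N/q)/(2s)}$, and this is summable because $(2s-1)q<N$.

Consider Case I. Enlarge $R$ so that $R\ge|\Lambda|$. Put $H(t)=2P_tu_0$ in the forward situation and $H=0$ in the entire one. Then $\|H(t_k)\|_\infty\to0$. By \eqref{nr},
\begin{equation}\label{far}
w_\la^-\le H\quad\text{for all }\la\ge R,\text{ in every direction.}
\end{equation}

For $|\la|\le R$, use the comparison principle with $\tilde c=0$ and $F=LM\mathbf 1_{B_R}$. Start at $\tau=0$, or let $\tau\to-\infty$ and use \eqref{Q}. By \eqref{BG} and \eqref{odd}, for $|x|\ge2R$,
\begin{align*}
w_\la^-(x,t)&\le H(x,t)+C\int_0^\infty\frac{|x|\,\theta\,d\theta}{(\theta^{1/s}+|x|^2)^{(N+2+2s)/2}}\\
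&\le H(x,t)+C|x|^{2s-N-1}.
\end{align*}
With \eqref{far} and locally uniform convergence, this proves \eqref{unif}.

For the majorant we use an approximate form of a classical consequence of Aleksandrov reflection. If $|x|\ge|y|+2R$, the plane bisecting the segment from $y$ to $x$ is at distance
\[
\frac{|x|^2-|y|^2}{2|x-y|}\ge R
\]
from the origin, with $x$ on its far side. So \eqref{far} gives $u(x,t)\le u(y,t)+H(x,t)$.

Let $\underline u(r)=\min_{|y|\le r}u(y,t_k)$ for $r\ge0$, and $\underline u(r)=M$ for $r<0$. This function is nonincreasing. If $|\la|\le R$, then $|x^\la|\le|x|+2R$. Therefore
\[
w_\la^-(x,t_k)\le j(|x|)+H(x,t_k),\qquad j(r)=\underline u(r-2R)-\underline u(r+2R)\ge0,
\]
and $\int_0^\infty j\le4RM$.

Any sphere meets a ball of radius $\rho$ in a set of area at most $C\rho^{N-1}$. By \eqref{BG} and a dyadic decomposition, the integral of $p_n$ over any sphere is thus at most $Cn^{-1/(2s)}$. It follows that $\|P_n[j(|\cdot|)]\|_\infty\le CRMn^{-1/(2s)}$, and
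\[
\ve_n\le Cn^{-1/s}+2e^{-\sigma n}n^{-\frac1{2s}}\|P_nu_0\|_\infty .
\]
The last term is absent in the entire situation. The majorant is summable by $s<1$ and \eqref{D}.
\end{proof}

Apply the lemma to the sequence from Step 2, with $\Lambda=\la_0$. By Theorem \ref{retreat}, any given $\la>\la_0$ is admissible for $t>t_k+2$ once $k$ is large. In the forward situation, \eqref{star} gives $\psi_\la\ge0$ for all $\varphi\in\omega(u)$. In the entire situation, $\la$ is admissible at all times, so $w_\la(t)\ge0$ for all $t$ by \eqref{nr}.

Since $\hat\varphi$ is symmetric about $T_{\la_0}$, the same argument applies with the $x_1$ axis reversed. Hence every $\varphi\in\omega(u)$, respectively every $\varphi=u(t)$ with $t\in\R$, is symmetric about $T_{\la_0}$. By Lemma \ref{smp}, used with a constant sequence in the entire situation, $\partial_1\varphi<0$ in $\Sigma_{\la_0}$.

For each direction we have found one such plane, independent of $\varphi$. Let $\xi$ be the intersection of the planes for the $N$ coordinate directions. Then $\nabla\varphi(\xi)=0$, so $\xi$ lies on the plane for every direction. Thus each $\varphi$ is radially symmetric and strictly decreasing about $\xi$. This proves Theorems \ref{T1} and \ref{T2}. \qed

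\begin{proof}[\bf Proof of Theorem \ref{T3}]
As in Step 1, we may assume \eqref{alive}. Let $\varphi=\lim u(t_k)$. Along a subsequence, $u(x,t_k+t)$ converges locally uniformly in $\R^N\times\R$ to a function $U$. We may also assume that $f(t_k+\cdot,v)$ converges weak-$*$ to some $f_\infty(\cdot,v)$ for every rational $v\in[0,M]$.

The Lipschitz bound and $(F)$ pass to the limit for a.e.\ $t$, so $f_\infty$ extends by continuity to all $v\in[0,M]$. Approximating $U$ by rational-valued functions that are constant on small boxes, we see that $f(t_k+t,u(x,t_k+t))\to f_\infty(t,U)$ weak-$*$. Hence $U$ satisfies Duhamel's formula with $f_\infty$. So $U$ is in the entire situation, and Steps 2 and 3 apply to $\varphi=U(0)$.
\end{proof}

\section{A solution with a wandering center}\label{s4}

We prove Theorem \ref{T4}. The coefficient $b(t)$ is produced by a feedback which keeps one bump alive. Widely separated pieces of the initial tail then pull the bump back and forth.

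\subsection{Step 1: the equation and the pieces of the tail}

Let $g(u)=e^{-1/(u-1)}$ for $u>1$ and $g(u)=0$ for $u\le1$, and put $G(u)=\int_0^ug$. For every $p>1$ we have $(g^p)'\le C_pg$, and hence $g^p\le C_pG$.

Fix a radial $\phi\in C_c^\infty(\R^N)$ with $\phi\ge0$ and $Y_0=\int G(\phi)>0$. Choose $b_0$ with
\[
\tfrac12\|(-\Delta)^{s/2}\phi\|_2^2-b_0Y_0\le-2 .
\]
Take a smooth $\Phi$ with $\Phi(0)=0$ and $0\le\Phi'\le b_0$, such that $\Phi'=b_0$ on $[0,Y_0]$ and $\Phi'=0$ on $[2Y_0,\infty)$. For $h\in C_0(\R^N)$ with $0\le h\le1/8$, consider
\begin{equation}\label{aux}
u_t+(-\Delta)^su=F:=b(t)g(u),\quad b(t)=\Phi'\Big(\int G(u(t))\Big),\quad u_0=\phi+h .
\end{equation}
The map $u\mapsto F$ is bounded and locally Lipschitz on $C_0(\R^N)$. So there is a unique global solution, and it is positive for $t>0$.

The following bounds do not depend on $h$. We have $0\le F\le b_0$. Since $F=0$ when $\int G(u)\ge2Y_0$, we also have $\|F(t)\|_p\le C_p$ for all $p>1$. As $N>2s$, we can choose $1<p<q<\infty$ with $\frac N{2s}(\frac1p-\frac1q)>1$. By the $L^p$--$L^q$ estimates for $P_t$, the function
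\[
v(t)=u(t)-P_th=P_t\phi+\int_0^tP_{t-\rho}F(\rho)\,d\rho
\]
is bounded in $L^q\cap L^\infty$. So $u$ is bounded and $|\{u(t)>3/16\}|\le C$.

By \eqref{reg}, we are in Case I with $\sigma=0$, $\delta=1/2$, $\delta'=1/4$ and a fixed $\ell$. In particular, $\ve_0$ and $C_0$ do not depend on $h$. The measure bound also gives $\|F-\tilde F\|_{L^1\cap L^\infty}\le C\|u-\tilde u\|_\infty$ for two solutions. By Gronwall's inequality,
\begin{equation}\label{dep}
\|v(t)-\tilde v(t)\|_{L^1\cap L^\infty}\le Ce^{Ct}\|h-\tilde h\|_\infty .
\end{equation}
Since $g$ is smooth, the argument for \eqref{reg} applies to $\nabla u$ as well. Thus $u$ is classical for $t>0$, $b\in C^1(0,\infty)$, and $D^2u$ is bounded for $t\ge2$.

Put $J(r)=\int_0^r(1+\rho)^{2s-2}d\rho$. This function is concave and unbounded, and $J(r)\le r$. We may replace $m$ by $\min(m,1/J)$. Indeed, if $m(r)\ge1/J(r)$, then $\int\min(m,1/J)\,dJ\ge1/2$ over the interval where $J(r)/2\le J\le J(r)$. Either this happens for arbitrarily large $r$, or $m$ is eventually unchanged. In both cases the integral still diverges. So we assume $m\le1/J$.

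For large $r$, define $r'>4r$ by
\[
\int_{4r}^{r'}m(\rho)\rho^{2s-2}d\rho=1 .
\]
Let $\zeta$ be $1$ on $[r,r']$, $0$ outside $[r/2,2r']$, and linear in between. Fix a continuous $\chi:[-1,1]\to[0,1]$ with $\chi=1$ on $[-1,-\frac12]$ and $\chi=0$ on $[-\frac14,1]$. For $e=\pm e_1$ put
\[
h_{r,e}(y)=m(|y|)\,\zeta(|y|)\,\chi(y\cdot e/|y|).
\]

\begin{lemma}\label{block}
The function $h=h_{r,e}$ satisfies $0\le h\le m(r/2)$. For $r\ge4R$,
\[
\sum_{j\ge1}j^{-\frac1{2s}}\|P_jh\|_\infty\le C_3,\qquad\int_0^\infty\sup_{B_R}|\partial_tP_th|\,dt\le C_3\,m(r/2),
\]
where $C_3$ depends only on $N$ and $s$.
\end{lemma}

\begin{proof}
By \eqref{radial} and the concavity of $J$, the sum is at most
\[
C\big(m(r/2)J(4r)+1+m(r')J(2r')\big)\le11C.
\]
Next, $P_th(0)=\int p_1(y)\chi(y\cdot e/|y|)\,(m\zeta)(t^{1/(2s)}|y|)\,dy$. The total variation of $m\zeta$ is at most $3m(r/2)$, so the same holds for $t\mapsto P_th(0)$.

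Finally, scaling gives $2st\,\partial_tp_t=-Np_t-y\cdot\nabla p_t$. With \eqref{BG} and \eqref{der}, this yields $|\nabla\partial_tp_t(y)|\le Cp_t(y)/(t|y|)$. Therefore
\[
\int_0^\infty\sup_{x\in B_R}|\partial_tP_th(x)-\partial_tP_th(0)|\,dt\le CR\int\frac{h(y)\,dy}{|y|^{N+1}}\le Cm(r/2).\qedhere
\]
\end{proof}

\subsection{Step 2: the bump survives and stays in a ball}

\begin{lemma}\label{confine}
There are $R>0$ and pieces $h_n=h_{r_n,e^n}$, $n\ge1$, such that $h=\sum h_n$ belongs to $C_0(\R^N)$, $h\le1/8$, and the solution of \eqref{aux} satisfies, for all $t$,
\[
u(t)\le1\text{ outside }B_R,\qquad\int G(u(t))\ge1/b_0 .
\]
Each $r_n$ can be taken arbitrarily large once the earlier pieces are fixed.
\end{lemma}

\begin{proof}
Let $u^n$ be the solution with tail $h^n=h_1+\dots+h_n$, where $h^0=0$. Put $K=C_0(C_3+2)$. By Theorem \ref{T1}, we can fix $R>\sqrt N(2K+1+\ell)$ with $u^0\le1/2$ outside $B_R$. We always take $r_n$ so large that
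\[
\|h_n\|_\infty\le2^{-n-3},\qquad b_0|B_R|\int_0^\infty\sup_{B_R}|\partial_tP_th_n|\,dt\le2^{-n}.
\]
We shall arrange that
\begin{equation}\label{ind}
u^n(x,t)\le1-2^{-n-1}\quad\text{for }|x|\ge R,\ t\ge0.
\end{equation}

\emph{Survival.} Assume \eqref{ind}. Then $F$ is supported in $\overline B_R$. Let $v=u^n-P_th^n$ and
\[
E(t)=\tfrac12\|(-\Delta)^{s/2}v(t)\|_2^2-\Phi\Big(\int G(u^n(t))\Big).
\]
Since $F$ is bounded in $L^2$ and $\phi\in H^s$, both $v_t$ and $(-\Delta)^sv$ lie in $L^2(\R^N\times(0,T))$ for all $T$. So $E$ is absolutely continuous, and
\[
E'=-\|v_t\|_2^2-\int F\,\partial_tP_th^n .
\]
Hence $E(t)\le E(0)+1\le-1$, which gives $\int G(u^n(t))\ge1/b_0$.

The datum of $u^n$ has compact support. So Theorem \ref{T1} provides a common center $\xi^n$ for $\omega(u^n)$. It lies on the $x_1$ axis, because $u^n$ is even in $x_2,\dots,x_N$.

\emph{Induction.} We prove \eqref{ind} together with $|\xi^n|\le K+1-2^{-n}$. Both hold for $n=0$, where $\xi^0=0$. Assume them for $n$. Choose $e^{n+1}=\pm e_1$ with $\xi^n\cdot e^{n+1}\ge0$, and put
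\[
\theta=\min\big(1,\ \ve_0/3,\ 2^{-n-2}/C_0\big).
\]
In each of the $2N$ coordinate directions $e$, take $\Lambda=\xi^n\cdot e$. By Lemma \ref{restart}, there is $T\ge1$ with $\cE(\Lambda,T)\le\theta$ for $u^n$ in all these directions. By \eqref{dep},
\[
u^{n+1}(T)=u^n(T)+P_Th_{n+1}+\varrho,\qquad\|\varrho\|_{L^1}\to0\text{ as }r_{n+1}\to\infty .
\]

The numbers $\ve_j$ in \eqref{eps} are subadditive in the function $u(T)$. The term $\varrho$ contributes at most $Cj^{-(N+1)/(2s)}\|\varrho\|_{L^1}$ to $\ve_j$. The term $P_Th_{n+1}$ contributes at most $j^{-1/(2s)}\|P_jh_{n+1}\|_\infty$. In the direction $e^{n+1}$ it contributes nothing, since $h_{n+1}$ vanishes in $\Sigma_\la$ for $\la\ge0$ and $Q_T$ preserves positivity.

So for large $r_{n+1}$, Theorem \ref{retreat} applies to $u^{n+1}$ at time $T$. We have $C_0\cE\le K$ in all $2N$ directions, and $C_0\cE\le2^{-n-1}$ in the direction $e^{n+1}$.

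Part (ii) of that theorem gives $u^{n+1}\le1/2$ outside $B_R$ for $t\ge T+1$. For $t\le T+1$, \eqref{dep} gives $|u^{n+1}-u^n|\le2^{-n-2}$ if $r_{n+1}$ is large. This proves \eqref{ind} for $n+1$. Part (i) and \eqref{star} give $\xi^{n+1}\cdot e\le\xi^n\cdot e+C_0\cE$ for each $e$. Hence
\[
-K\le\xi^{n+1}\cdot e^{n+1}\le|\xi^n|+2^{-n-1},
\]
which completes the induction.

By \eqref{dep}, $u^n\to u$ uniformly on bounded time intervals, and the lemma follows.
\end{proof}

When applying the lemma we also require, for $n\ge2$,
\begin{equation}\label{lac}
r_n>4r'_{n-1},\qquad\|h_n\|_\infty\le2^{-n}(r'_{n-1})^{-2},\qquad\|\phi+h^{n-1}\|_{L^1}\le r_n/n .
\end{equation}
The pieces then have disjoint supports, so $u_0(x)\le m(|x|)$ for large $|x|$. Also,
\begin{equation}\label{tail}
u(t)\le P_tu_0+b_0\int_0^\infty P_\theta\mathbf 1_{B_R}\,d\theta\le P_tu_0+C(1+|x|)^{2s-N},
\end{equation}
which gives \eqref{decay}. The solution does not tend to zero. By Theorem \ref{T3}, each element of $\omega(u)$ is radially symmetric and strictly decreasing about some point.

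\subsection{Step 3: the center does not converge}

Suppose that all these points equal $\xi$. Enlarge $R$ so that $|\xi|\le R-1$. After a reflection we may assume that $e^n=e_1$ for infinitely many $n$, and we consider only large $n$ of this kind. Put
\[
\gamma(t)=t^{-\frac1{2s}}m(t^{\frac1{2s}}),\qquad t_n=(4r_n)^{2s},\qquad t_n'=(r_n')^{2s},\qquad\nu=\frac{N+2}{2s}.
\]
Then $\gamma$ is decreasing, $\gamma(t)\ge t^{-1/s}$ for large $t$, and $\int_{t_n}^{t_n'}\gamma=2s$. Since $N\ge2$, we have $\nu-1>1/s>1$.

We claim that, with $c_0>0$ independent of $n$,
\begin{equation}\label{force}
-\partial_1P_tu_0\ge c_0\gamma(t/2)\quad\text{in }B_{4R},\qquad t_n\le t\le t_n'.
\end{equation}
Let $\rho=t^{1/(2s)}$. By \eqref{der},
\[
-\partial_1P_th_n(x)=2\pi\int(x_1-y_1)\,\Gamma^{N+2}_t(|x-y|^2)\,h_n(y)\,dy ,
\]
and the integrand is nonnegative. By \eqref{BG}, the region $\rho/4\le|y|\le\rho/2$, $y_1\le-|y|/2$ contributes at least $c\,m(\rho/2)/\rho\ge c\,\gamma(t/2)/2$. By \eqref{lac}, the rest of $u_0$ changes the gradient by at most
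\[
C\frac{r_n}n\rho^{-N-1}+C2^{-n}(r_n')^{-2}\le\frac Cn\rho^{-2}\le\frac Cn\gamma(t/2).
\]
This proves \eqref{force}.

For $|\la|\le R$ and $t\ge2$ define
\[
\mu(\la,t)=\min_{0\le z\le2R,\ |x'|\le R}\ \int_{-1}^1-\partial_1u(\la+\theta z,x',t)\,d\theta .
\]
For $z>0$ the integral equals $w_\la(\la+z,x',t)/z$. The function $\mu$ is continuous, and Lipschitz in $\la$ uniformly in $t$. By our supposition and \eqref{reg}, for each $\kappa\in(0,1)$ there is $T\ge2$ with
\begin{equation}\label{signs}
\mu(\xi_1-\kappa,t)<0<\mu(\xi_1+\kappa,t)\quad\text{for all }t\ge T.
\end{equation}

Since $g$ is nondecreasing, $0\le c_\la\le L$. Moreover, $c_\la=0$ where $w_\la<0$ and $|x|\ge R$. Hence $c_\la w_\la\ge-LM\mathbf 1_{B_R}$ at all times, and for $t\ge T$,
\[
c_\la w_\la\ge-L\,\mu^-(\la,t)\,(x_1-\la)\mathbf 1_{B_R}.
\]
Insert these bounds in \eqref{duh} with $\tau=0$, and use \eqref{force}, \eqref{BG}, \eqref{odd} and \eqref{Q}. For $t_n\ge2T$ and $t\in[t_n,t_n']$ we get
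\begin{equation}\label{volt}
\mu(\la,t)\ge2c_0\gamma(t/2)-CTt^{-\nu}-C\int_T^t\frac{\mu^-(\la,\tau)}{(1+t-\tau)^\nu}\,d\tau ,
\end{equation}
where $C$ does not depend on $\kappa$, $T$ or $n$.

Now move the plane according to
\[
\la(t)=\xi_1+\kappa\quad(t\le t_n),\qquad\la(t)=\xi_1+\kappa-\frac\kappa s\int_{t_n}^t\gamma\quad(t_n\le t\le t_n').
\]
Then $\la(t_n')=\xi_1-\kappa$. By \eqref{signs}, the function $\tau\mapsto\mu(\la(\tau),\tau)$ has a first zero $t$ after $T$, and $t\in(t_n,t_n')$. For $T\le\tau\le t$ we have $\mu^-(\la(t),\tau)\le C(\la(\tau)-\la(t))$.

By Fubini's theorem, the integral in \eqref{volt} with $\la=\la(t)$ is at most
\[
C\kappa\int_{t_n}^t\frac{\gamma(\theta)\,d\theta}{(1+t-\theta)^{\nu-1}}\le C\kappa\big(\gamma(t/2)+t^{1-\nu}\big)\le C\kappa\,\gamma(t/2).
\]
Here we split the integral at $\theta=t/2$. Therefore
\[
0\ge(2c_0-C\kappa)\gamma(t/2)-CTt^{-\nu}.
\]
Fix $\kappa$ with $C\kappa\le c_0$, which fixes $T$. Then $c_0t^{-1/s}\le CTt^{-\nu}$ for some $t\ge t_n$, and this is impossible for large $n$. Theorem \ref{T4} is proved. \qed

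\begin{remark}
Let $N\ge3$ and $s>1/2$, and take $m(r)=r^{1-2s}/(1+\log r)$. By \eqref{tail}, the solution is bounded in $L^q$ for $q=N/(2s-1)$. So in Theorem \ref{T2} the inequality $(2s-1)q<N$ has to be strict.
\end{remark}

\section{Appendix}

Write the fractional heat kernel in $\R^d$ as $\Gamma_t^d(|x|^2)$. We use the classical estimate \cite{BG}
\begin{equation}\label{BG}
\Gamma_t^d(\rho)\asymp t\,(t^{1/s}+\rho)^{-\frac{d+2s}2},
\end{equation}
where $\asymp$ means two-sided bounds with constants depending on the dimension and $s$. By subordination, $\Gamma_t^d$ is an average of the Gaussians $(4\pi\theta)^{-d/2}e^{-\rho/(4\theta)}$ against a measure independent of $d$. Hence
\begin{equation}\label{der}
\partial_\rho\Gamma_t^d=-\pi\,\Gamma_t^{d+2}.
\end{equation}

\begin{lemma}
Take $\la=0$, and let $\bar y$ be the reflection of $y$ in $T_0$. For $x,y\in\Sigma_0$,
\begin{equation}\label{odd}
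k_t(x,y)\asymp\frac{x_1y_1}{t^{1/s}+|x-\bar y|^2}\,p_t(x-y).
\end{equation}
Let $v,W\ge0$ and $[W]_t=\sup_{\Sigma_0}x_1^{-1}Q_t(y_1W)$. Then
\begin{gather}
Q_ty_1=x_1,\qquad Q_tv\le Cx_1t^{-\frac1{2s}}P_tv,\label{Q}\\
[W]_t\le C\|P_tW\|_\infty,\qquad[\mathbf 1_{\{y_1<\eta\}}]_t\le C\min(1,\eta^2t^{-1/s}),\label{bracket}\\
P_t(WP_\tau v)\le C\big(\|P_tW\|_\infty+\|P_\tau W\|_\infty\big)P_{t+\tau}v,\label{3P}\\
Q_t(WQ_\tau v)\le C\big([W]_t+[W]_\tau\big)Q_{t+\tau}v.\label{3Q}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{der},
\begin{equation}\label{kint}
k_t(x,y)=\pi\int_{|x-y|^2}^{|x-\bar y|^2}\Gamma_t^{N+2}(\rho)\,d\rho .
\end{equation}
Put $d_1=t^{1/s}+|x-y|^2$ and $d_2=t^{1/s}+|x-\bar y|^2=d_1+4x_1y_1$. By \eqref{BG},
\[
k_t(x,y)\asymp t\Big(d_1^{-\frac{N+2s}2}-d_2^{-\frac{N+2s}2}\Big)\asymp\Big(1-\frac{d_1}{d_2}\Big)p_t(x-y),
\]
which is \eqref{odd}. Since $|x-\bar y|\ge y_1$, this gives \eqref{bracket} and the inequality in \eqref{Q}.

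By \eqref{BG} and the triangle inequality, in any dimension,
\[
\min\big(p_t(x-y),p_\tau(y-z)\big)\le Cp_{t+\tau}(x-z).
\]
So $p_t(x-y)p_\tau(y-z)\le Cp_{t+\tau}(x-z)\big(p_t(x-y)+p_\tau(y-z)\big)$. Integrating against $W(y)v(z)$ gives \eqref{3P}.

Finally, let $X=(X_1,x')$ and $Y=(Y_1,y')$ be points of $\R^3\times\R^{N-1}$, with $|X_1|=x_1$. Polar coordinates in $\R^3$ and \eqref{kint} give
\[
\int_{|Y_1|=y_1}\Gamma_t^{N+2}(|X-Y|^2)\,dS(Y_1)=\frac{y_1}{x_1}\,k_t(x,y).
\]
Thus $v\mapsto x_1^{-1}Q_t(y_1v)$ is the fractional heat semigroup of $\R^{N+2}$, acting on functions of $(|Y_1|,y')$. It preserves constants, so $Q_ty_1=x_1$. And \eqref{3Q} is \eqref{3P} in dimension $N+2$.
\end{proof}

\begin{lemma}
Let $s\ge1/2$ and $0\le v(x)\le m^*(|x|)$, with $m^*$ nonincreasing. Then
\begin{equation}\label{radial}
\sum_{j\ge1}j^{-\frac1{2s}}\|P_jv\|_\infty\le C\int_0^\infty m^*(r)(1+r)^{2s-2}\,dr .
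\end{equation}
\end{lemma}

\begin{proof}
A convolution of two radially nonincreasing functions is largest at the origin. So $\|P_jv\|_\infty\le\int p_j(y)m^*(|y|)\,dy$. By \eqref{BG},
\[
\sum_{j\ge1}j^{-\frac1{2s}}p_j(y)\le C(1+|y|)^{2s-N-1},
\]
and \eqref{radial} follows in polar coordinates.
\end{proof}

\end{document}
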